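\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{untheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\oM}{\overline{M}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\OL}{\cO_\Lambda^{\log}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Par}{\mathrm{Par}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\Qcoh}{\mathrm{Qcoh}}
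\newcommand{\Diag}{\mathrm{Diag}}

\begin{document}

\title[Parabolic sheaves and eigenvectors of monodromy]{Parabolic sheaves with real weights\\ and eigenvectors of monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Talpo's equivalence between parabolic sheaves with real weights and modules on the Kato-Nakayama space, and extend it to parabolic sheaves with no finiteness condition. The original statement turns out to need a condition on the weights, which is automatic in the usual cases. We show that this condition is necessary and sufficient.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note gives a short proof of a theorem of Talpo \cite[Theorem 5.1]{T}. The theorem identifies quasi-coherent parabolic sheaves with real weights on a fine saturated log analytic space $X$ with quasi-coherent modules on the Kato-Nakayama space $\tau\colon X_{\log}\to X$.

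Parabolic bundles go back to Mehta and Seshadri \cite{MS}. When the weights are rational they can be viewed as sheaves on an orbifold, as was shown by Biswas \cite{Bi} and Borne \cite{Bo}, and in logarithmic geometry by Borne and Vistoli \cite{BV} and by Talpo and Vistoli \cite{TV}. Irrational weights call for monodromy of infinite order, which the fibers of $\tau$ provide. Building on work of Lorenzon \cite{L} and Ogus \cite{O}, Talpo attaches to a sheaf of monoids $\oM\subseteq\Lambda\subseteq\oM_\bR$ a sheaf of rings $\OL$ on $X_{\log}$ and invertible modules $L^\Lambda_\lambda$, for $\lambda\in\Lambda^\gp$. An $\OL$-module $F$ then gives a parabolic sheaf with pieces
$$
\Phi(F)_\lambda=\tau_*(F\otimes L^\Lambda_\lambda).
$$

The idea of our proof can be seen when $X$ is a disc with coordinate $z$, and the log structure is given by the origin. Along the circle $\tau^{-1}(0)$, a germ of $\OL$ is a finite sum of terms $f(z)z^\lambda(\log z)^k$. Thus the stalk has the shape $V[\log z]$, with monodromy acting diagonalizably on $V$. A polynomial of positive degree in $\log z$ is never an eigenvector of monodromy. Hence a morphism between modules of this shape comes from a map $V\to V'$, and its kernel and cokernel have the same shape. These modules, which we call \emph{diagonal}, therefore form an abelian category, on which $\Phi$ just lists the eigenspaces of $V$. So $\Phi$ is exact and kills no object. It also takes the $L_\lambda^\Lambda$ to the free parabolic sheaves, and it follows formally that it is an equivalence onto the category of \emph{all} parabolic sheaves. Finiteness conditions can be compared afterwards.

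As in \cite{T}, call $\Lambda$ \emph{$\oM^\gp$-saturated} if $\Lambda=(\Lambda+\oM^\gp)\cap\oM_\bR$. We will also consider the following condition.
\begin{itemize}
\item[(C)] For every open $U\subseteq X$ and every $\nu\in\Lambda^\gp(U)$, the open set
$U_\nu=\{x\in U\mid \nu_x\in\Lambda_x+\oM^\gp_x\}$ is closed in $U$.
\end{itemize}
This holds whenever $\Lambda+\oM^\gp$ is a group, since then $U_\nu=U$. In particular it holds if $\Lambda=\Lambda^\gp\cap\oM_\bR$, for instance for $\Lambda=\oM_\bR$, and it holds for every $\Lambda\subseteq\oM_\bQ$. It is also automatic on a log point.

\begin{untheorem}[Theorem \ref{thm:main} and Proposition \ref{prop:necessary}]
Let $X$ be a fine saturated log analytic space, and let $\oM\subseteq\Lambda\subseteq\oM_\bR$ be an $\oM^\gp$-saturated sheaf of monoids. If \textup{(C)} holds, then $\Phi$ is an equivalence
$$
\Qcoh_\Lambda(X)\cong\Par(X,\Lambda)
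$$
from quasi-coherent $\OL$-modules to quasi-coherent parabolic sheaves. It preserves and reflects exactness, and it matches the finitely presented objects on the two sides. If \textup{(C)} fails, then $\Phi(\OL)$ does not belong to $\Par(X,\Lambda)$.
\end{untheorem}

In \cite{T} the equivalence is stated for all $\oM^\gp$-saturated $\Lambda$ that admit local charts, with no condition (C). We do not need the charts. On the other hand, without (C) the statement is false, already for a monoid that appears in \cite{T} (see Example \ref{ex:counter}). The Main Theorem proves it in every case in which $\Phi$ is a functor between the two categories. The trouble lies only in the definition of a finitely presented parabolic sheaf: if one defines these by free presentations, the statement holds for every $\Lambda$ (Theorem \ref{thm:main}(2)).

The only earlier proof that we know is the one in \cite{T}. It obtains exactness from the vanishing of $R^1\tau_*$, by means of group cohomology, resolutions by sums of line bundles, and dimension shifting \cite[4.18--4.20]{T}. Following \cite{BV}, it then transfers parabolic sheaves to a chart \cite[3.14]{T}, constructs a local quasi-inverse by descent from a covering space, and checks both composites. The argument below needs none of these steps. It uses no higher cohomology, and no functor is constructed locally or glued.

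\subsection*{Outline}

Section \ref{sec:prelim} lists the standard facts that we use. Section \ref{sec:par} introduces free parabolic sheaves and relates them to finite presentation. Section \ref{sec:kn} treats diagonal modules. In Section \ref{sec:corr} we prove the equivalence, and show that (C) is necessary.

\subsection*{Acknowledgements}

We take from \cite{T} the definitions of the two categories and of $\Phi$, but none of its results. The description of the fibers in (\ref{sec:fibers}), and a version for charts of the formula in Proposition \ref{prop:free}, are found in \cite[4.14 and 4.22]{T}; we prove them again. Lemma \ref{lem:eigen} is the elementary degree zero part of the computations in \cite[3.7]{IKN}, \cite[2.2.10]{KU} and \cite[4.19]{T}. Modules whose grading governs the eigenvalues of monodromy are central to Ogus' Riemann-Hilbert correspondence \cite{O} (see also \cite{A}), and our diagonal modules are analogous to Fontaine's admissible representations \cite{Fo}. The formal argument in Section \ref{sec:corr} is a sheaf version of the classical recognition of module categories by projective generators, due to Gabriel, Freyd and Mitchell (see \cite{Mi}).

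\subsection*{Notations and conventions}

Throughout, $X$ is a fine saturated log analytic space with log structure $\alpha\colon M\to\cO_X$, and $\oM=M/\cO_X^\times$. For a monoid $P$ we write $P_\bR$ for the cone that it spans in $P^\gp\otimes\bR$, and likewise for sheaves. Unless we say otherwise, $\Lambda$ is an arbitrary sheaf of monoids with $\oM\subseteq\Lambda\subseteq\oM_\bR$. For sections or germs of $\Lambda^\gp$, the notation $\lambda\leq\mu$ means that $\mu-\lambda\in\Lambda$. Colimits over ordered sets are not assumed to be filtered. Numbered references to \cite{T} follow the arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Log analytic spaces}\label{sec:charts}

For $a\in\oM^\gp(U)$, let $L_a$ be the line bundle on $U$ attached to the $\cO_U^\times$-torsor of lifts of $-a$ to $M^\gp$. Then $L_a\otimes L_b=L_{a+b}$. For $p\in\oM(U)$, the map $L_{-p}\to\cO_U$ induced by $\alpha$ defines a section $s_p$ of $L_p$. Since $\oM$ is fine and saturated we have $\oM_\bR\cap\oM^\gp=\oM$, so for $a,b\in\oM^\gp$ the relation $a\leq b$ means that $b-a\in\oM$.

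Let $x\in X$ and $P=\oM_x$. On a neighborhood $U$ of $x$ there is a \emph{chart at $x$}, by which we mean a chart $P\to M(U)$, $p\mapsto m_p$, that splits $M_x\to P$ \cite[II.2.3]{Obook}. Put $f_p=\alpha(m_p)$. These functions make $\cO_U$ a $\bC[P]$-algebra, and for $x'\in U$ we have $\oM_{x'}=P/K$, where $K$ is the face $\{p\mid f_p(x')\neq0\}$. The section $m_{-a}$ is a basis of $L_a$ for $a\in P^\gp$, and $s_p=f_pm_{-p}$.

\subsection{The Kato-Nakayama space}\label{sec:knspace}

We refer to \cite[Sections 1 and 3]{KN}. A point of $X_{\log}$ is a pair $(x,\phi)$, where $\phi\colon M_x^\gp\to\bS^1$ is a homomorphism sending each unit $f$ to $f(x)/|f(x)|$. The projection $\tau$ is proper, so for every abelian sheaf $F$ on $X_{\log}$ we have \cite[Section 2.5]{KS}
\begin{equation}\label{eq:proper}
(\tau_*F)_x=H^0(\tau^{-1}(x),F|_{\tau^{-1}(x)}).
\end{equation}

Let $\cL$ be the sheaf of pairs $(m,\theta)$, where $m\in\tau^{-1}M^\gp$ and $\theta$ is a continuous $i\bR$-valued function with $e^{\theta(x,\phi)}=\phi(m)$. The map $f\mapsto(e^f,i\,\mathrm{Im}f)$ gives an exact sequence
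\begin{equation}\label{eq:L}
0\to\tau^{-1}\cO_X\to\cL\to\tau^{-1}\oM^\gp\to0.
\end{equation}
The sheaf $\cO_X^{\log}$ is the $\tau^{-1}\cO_X$-algebra universally equipped with an additive map from $\cL$ that extends the structure map. Its stalk at a point $y$ over $x$ is the polynomial ring $\cO_{X,x}[T_1,\dots,T_r]$ on any elements $T_k\in\cL_y$ lifting a basis of $\oM_x^\gp$.

\section{Parabolic sheaves with real weights}\label{sec:par}

\subsection{Parabolic sheaves}

We begin with the definitions of \cite[Section 3]{T}.

\begin{definition}\label{def:par}
A \emph{parabolic sheaf} $E$ consists of an $\cO_U$-module $E_\lambda$ for each open $U\subseteq X$ and $\lambda\in\Lambda^\gp(U)$, functorial transition maps $E_\lambda\to E_\mu$ for $\lambda\leq\mu$, and isomorphisms $L_a\otimes E_\lambda\cong E_{\lambda+a}$ for $a\in\oM^\gp(U)$, which we write as products $l\otimes e\mapsto l\cdot e$. These data are compatible with restriction, and
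\begin{itemize}
\item[(a)] for $p\in\oM(U)$, the transition map $E_\lambda\to E_{\lambda+p}$ is $e\mapsto s_p\cdot e$;
\item[(b)] the products are associative and unital, and commute with the transition maps.
\end{itemize}
\end{definition}

Parabolic sheaves form an abelian category $\Mod(X,\Lambda)$, in which kernels and colimits are computed piece by piece. The stalk $E_{\lambda,x}$ depends only on the germ of $\lambda$ at $x$.

Given $\lambda_1,\dots,\lambda_n\in\Lambda^\gp(X)$, let $R$ be the subsheaf $\bigcup_i(\lambda_i+\oM^\gp)$ of $\Lambda^\gp$. We say that $E$ is \emph{induced from} $\lambda_1,\dots,\lambda_n$ if the map
\begin{equation}\label{eq:induced}
\varinjlim_{\rho\in R_x,\ \rho\leq\mu}E_{\rho,x}\longrightarrow E_{\mu,x}
\end{equation}
is bijective for all $x\in X$ and $\mu\in\Lambda_x^\gp$.

\begin{definition}\label{def:fp}
A parabolic sheaf is \emph{finitely presented} if its pieces are coherent and, locally on $X$, it is induced from finitely many weights. It is \emph{quasi-coherent} if it is locally a filtered colimit of finitely presented ones. The corresponding full subcategories are $\FP\Par(X,\Lambda)$ and $\Par(X,\Lambda)$.
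\end{definition}

\begin{remark}
In \cite[3.16]{T} one asks that $E$ be locally in the image of the induction functor from a fine weight system $R\subseteq\Lambda^\gp$. As in the proof of \cite[Theorem 5.1]{T}, we understand such an $R$ to be, locally, a union of finitely many orbits. The source of (\ref{eq:induced}) is by construction a stalk of the sheaf induced from $E|_R$ \cite[Section 3.2.1]{T}. Induction leaves the pieces with $\mu\in R$ unchanged, since $\mu$ is then the largest index. So the two formulations agree.
\end{remark}

\subsection{Free parabolic sheaves}

For $\nu\in\Lambda^\gp(U)$, let $C_\nu$ be the sheaf on $U$ associated with the presheaf
$$
W\longmapsto\varinjlim_{a\in\oM^\gp(W),\ a\leq\nu}L_a(W),
$$
where $L_a\to L_b$ is multiplication by $s_{b-a}$. Its stalks are the same colimits formed with germs. Inclusions of index sets give transition maps, and translations of index sets give isomorphisms $L_a\otimes C_\nu\cong C_{\nu+a}$. Condition (a) is imposed by the colimit, so $C$ is a parabolic sheaf, with $C_0=\cO_X$. For $\lambda\in\Lambda^\gp(U)$ we define a parabolic sheaf $C(\lambda)$ on $U$ by $C(\lambda)_\mu=C_{\lambda+\mu}$.

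\begin{lemma}\label{lem:yoneda}
For a parabolic sheaf $E$ on $U$, evaluation at $1\in C(-\lambda)_\lambda$ is a bijection $\Hom(C(-\lambda),E)\to E_\lambda(U)$.
\end{lemma}

\begin{proof}
A morphism sending $1$ to $e$ must be given on the term $L_a$ of $C_{\mu-\lambda}$ by the composite
$$
L_a\xrightarrow{\ l\mapsto l\cdot e\ }E_{\lambda+a}\longrightarrow E_\mu .
$$
Conversely, by (a) and (b) these maps are compatible as $a$ varies, and define a morphism.
\end{proof}

We can make these colimits explicit with a chart at $x$. Let $I$ be a subset of a coset $\nu+P^\gp\subseteq P^\gp\otimes\bR$ with $I+P\subseteq I$, and let $\bC[I]$ be the $\bC[P]$-module with $\bC$-basis $z^q$, $q\in I$. Order $\nu-I\subseteq P^\gp$ by means of $P$. Then
\begin{equation}\label{eq:colim}
\varinjlim_{a\in\nu-I}L_a\cong\cO_U\otimes_{\bC[P]}\bC[I],\qquad m_{-a}\mapsto z^{\nu-a},
\end{equation}
because both sides are presented by generators $z^q$ and relations $z^{q+p}=f_pz^q$, for $q\in I$ and $p\in P$. In particular
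\begin{equation}\label{eq:stalkC}
C_{\nu,x}\cong\cO_{X,x}\otimes_{\bC[P]}\bC[\Lambda_x\cap(\nu+P^\gp)].
\end{equation}

\subsection{Finite presentation}\label{sec:fp}

This subsection is needed only to match Definition \ref{def:fp} with presentations by the $C(\lambda)$.

\begin{lemma}\label{lem:coherent}
Let $\Lambda$ be $\oM^\gp$-saturated and $\nu\in\Lambda^\gp(U)$. There is a coherent sheaf $D_\nu$ with support $U$ such that $C_\nu$ is the extension by zero of $D_\nu|_{U_\nu}$. In particular, if \textup{(C)} holds then $C_\nu$ is coherent.
\end{lemma}

\begin{proof}
Define $D_\nu$ like $C_\nu$, with $\oM_\bR$ in place of $\Lambda$. The natural map $C_\nu\to D_\nu$ is bijective at points of $U_\nu$, where the two index sets agree by saturation. At other points the index set of $C_\nu$ is empty. It remains to study $D_\nu$ near a point $x$.

Shrink $U$ so that we have a chart at $x$ and $\nu$ comes from $P^\gp\otimes\bR$. Put $I=P_\bR\cap(\nu+P^\gp)$. We claim that the natural map from (\ref{eq:colim}) to $D_\nu$ is an isomorphism. Let $x'\in U$, write $\oM_{x'}=P/K$, and denote germs at $x'$ by a bar. An index for $D_{\nu,x'}$ is an element $\bar b$, with $b\in P^\gp$ and $\bar\nu-\bar b\in(P/K)_\bR$. By the cofinality criterion \cite[IX.3]{ML}, it suffices to show that the ordered set
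$$
J=\{a\in\nu-I\mid\bar a\geq\bar b\}
$$
is non-empty and connected. The preimage of $(P/K)_\bR$ in $P^\gp\otimes\bR$ is $P_\bR-K$, so $b-k\in J$ for all large $k\in K$. The preimage of $P/K$ in $P^\gp$ is $P-K$, so any two elements of $J$ lie above $b-k$ for all large $k\in K$. This proves the claim.

If $p_1,\dots,p_n$ generate $P$, then the non-empty set $I$ is generated under addition of $P$ by its finitely many points in the bounded set $\sum_i[0,1]p_i$. Hence $\bC[I]$ is a finitely presented module over the noetherian ring $\bC[P]$, and $D_\nu$ is coherent. Finally $D_{\nu,x}\neq0$, since modulo the maximal ideal it has a basis indexed by the minimal elements of $I$.
\end{proof}

Let us say that a parabolic sheaf \emph{has finite free presentations} if it is locally the cokernel of a morphism between finite direct sums of sheaves $C(\lambda)$.

\begin{proposition}\label{prop:fp}
Suppose that $\Lambda$ is $\oM^\gp$-saturated and satisfies \textup{(C)}. Then a parabolic sheaf is finitely presented if and only if it has finite free presentations.
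\end{proposition}

\begin{proof}
The sheaf $C(-\lambda_i)$ is induced from $\lambda_1,\dots,\lambda_n$. Indeed, the source of (\ref{eq:induced}) is then the colimit of the $L_{a,x}$ over the pairs $(a,\rho)$ with $\lambda_i+a\leq\rho\leq\mu$, and we get an inverse to (\ref{eq:induced}) by sending the term with index $a$ to the term with index $(a,\lambda_i+a)$. Being induced from $\lambda_1,\dots,\lambda_n$ passes to direct sums and cokernels, since colimits commute. Together with Lemma \ref{lem:coherent}, this proves the ``if'' part.

Conversely, let $E$ have coherent pieces and be induced from $\lambda_1,\dots,\lambda_n$. Locally, choose finitely many generators of each $E_{\lambda_i}$. By Lemma \ref{lem:yoneda} they give a morphism $H_0\to E$ from a finite sum of copies of the $C(-\lambda_i)$, which is surjective in each weight $\lambda_i$. Its kernel has coherent pieces, so after shrinking we can treat the kernel in the same way, and obtain $H_1\to H_0$. The map $\mathrm{coker}(H_1\to H_0)\to E$ is bijective in the weights $\lambda_i$, hence in all weights in $R$. Both sides satisfy (\ref{eq:induced}), so it is an isomorphism.
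\end{proof}

\section{Sheaves on the Kato-Nakayama space}\label{sec:kn}

\subsection{Sheaves of rings and modules}

We recall the constructions of \cite[Sections 4 and 5]{T}. Tensor (\ref{eq:L}) with $\bC$ over $\bZ$, and push out along $f\otimes c\mapsto e^{cf}$. The result is an extension of $\tau^{-1}\oM^\gp\otimes\bC$ by $\tau^{-1}\cO_X^\times$. For a section $\lambda$ of $\tau^{-1}\Lambda^\gp$, let $N_\lambda$ be the invertible $\tau^{-1}\cO_X$-module attached to the torsor of lifts of $\lambda$. Then $N_\lambda\otimes N_\mu=N_{\lambda+\mu}$, and $N_a=\tau^{-1}L_{-a}$ for $a\in\oM^\gp$.

The sheafified sum $\cA_\Lambda=\bigoplus_{\lambda\in\tau^{-1}\Lambda}N_\lambda$ is an algebra, and $\alpha$ induces a homomorphism $\cA_{\oM}\to\tau^{-1}\cO_X$. One sets
$$
\cO_\Lambda=\cA_\Lambda\otimes_{\cA_{\oM}}\tau^{-1}\cO_X,\qquad
\OL=\cO_\Lambda\otimes\cO_X^{\log},\qquad
L^\Lambda_\lambda=N_{-\lambda}\otimes\OL,
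$$
where the last two products are over $\tau^{-1}\cO_X$. For $\lambda\in\Lambda$, the map $N_\lambda\to\OL$ defines a section $s_\lambda$ of $L^\Lambda_\lambda$.

\begin{definition}
An $\OL$-module is \emph{finitely presented} if, locally on $X$, it is the cokernel of a morphism between finite direct sums of sheaves $L_\lambda^\Lambda$. It is \emph{quasi-coherent} if, locally on $X$, it is a filtered colimit of finitely presented modules. The corresponding full subcategories are $\FP_\Lambda(X)$ and $\Qcoh_\Lambda(X)$.
\end{definition}

For any $\OL$-module $F$, the sheaves $\Phi(F)_\lambda=\tau_*(F\otimes L^\Lambda_\lambda)$ form a parabolic sheaf. The transition maps are given by the sections $s_{\mu-\lambda}$, and the natural maps $L_a\otimes\Phi(F)_\lambda\to\Phi(F)_{\lambda+a}$ are bijective because $L_a$ is locally trivial on $X$. As in \cite{T}, exactness on either side refers to the ambient category of all modules, or of all parabolic sheaves.

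\subsection{Description along a fiber}\label{sec:fibers}

For each $x\in X$ fix a chart at $x$ and a basis $e_1,\dots,e_r$ of $P^\gp$, and put $A=\cO_{X,x}$. The chart identifies $\tau^{-1}(x)$ with the torus $\Hom(P^\gp,\bS^1)$. Its universal cover is $\Hom(P^\gp,i\bR)$, with deck group $\Gamma=\Hom(P^\gp,2\pi i\bZ)$.

If $F$ is locally constant along $\tau^{-1}(x)$, we write $\widetilde F_x$ for the space of sections of its pullback to this cover, with $\Gamma$ acting by $(\gamma s)(\theta)=s(\theta+\gamma)$. Locally constant sheaves on a torus are closed under kernels, cokernels and direct sums, and $F\mapsto\widetilde F_x$ commutes with these operations. By (\ref{eq:proper}) we have $(\tau_*F)_x=(\widetilde F_x)^\Gamma$.

On the cover, $\cL$ has the sections $T_k=(m_{e_k},\theta\mapsto\theta(e_k))$. For $\lambda=\sum_kc_ke_k\in\Lambda_x^\gp$, the element $\sum_kT_k\otimes c_k$ gives a basis $t^\lambda$ of $N_\lambda$. These satisfy $t^\lambda t^\mu=t^{\lambda+\mu}$, and $t^a=m_a$ for $a\in P^\gp$. By construction
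$$
\gamma T_k=T_k+\gamma(e_k),\qquad\gamma t^\lambda=\chi_\lambda(\gamma)t^\lambda,\qquad\text{where }\chi_\lambda(\gamma)=e^{\sum_kc_k\gamma(e_k)}.
$$
Note that $\chi_\lambda=\chi_\mu$ if and only if $\lambda-\mu\in P^\gp$.

So on the cover $\cA_\Lambda$ is constant with value $\bigoplus_{q\in\Lambda_x}At^q$, and $\cO_\Lambda$ is constant with value $B=A\otimes_{\bC[P]}\bC[\Lambda_x]$, the image of $t^q$ being $z^q$. Splitting $\Lambda_x$ into classes modulo $P^\gp$ gives the eigenspace decomposition
\begin{equation}\label{eq:B}
B=\bigoplus_{\nu\in\Lambda_x^\gp/P^\gp}B_\nu,\qquad B_\nu=A\otimes_{\bC[P]}\bC[\Lambda_x\cap(\nu+P^\gp)],
\end{equation}
with $\Gamma$ acting on $B_\nu$ by $\chi_\nu$. Write $V[T]=V\otimes_\bC\bC[T_1,\dots,T_r]$ for a vector space $V$. By (\ref{sec:knspace}), on the cover $L^\Lambda_\lambda$ is constant with value $t^{-\lambda}B[T]$, and $s_q=t^{-q}z^q$ for $q\in\Lambda_x$.

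\subsection{Diagonal modules}

The whole proof rests on the following observation.

\begin{lemma}\label{lem:eigen}
Let $V$ be a direct sum of one-dimensional representations of $\Gamma$. Then every eigenvector of $\Gamma$ in $V[T]$ lies in $V$.
\end{lemma}

\begin{proof}
By projecting to the summands we may assume that $\dim V=1$. An eigenvector is then a non-zero polynomial $g$ whose translates by the lattice $(2\pi i\bZ)^r$ are scalar multiples of $g$. Translation does not change the part of highest degree, so the scalars are all $1$. Thus $g-g(0)$ vanishes on the lattice, and $g$ is constant.
\end{proof}

\begin{definition}
An $\OL$-module $F$ is \emph{diagonal} if for every $x\in X$ it is locally constant along $\tau^{-1}(x)$, and $\widetilde F_x\cong V[T]$ as a $\Gamma$-equivariant $\bC[T]$-module, where $V$ is a direct sum of characters $\chi_\lambda$ with $\lambda\in\Lambda_x^\gp$. We denote the full subcategory of diagonal modules by $\Diag_\Lambda(X)$.
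\end{definition}

By Lemma \ref{lem:eigen}, the space $V=V_x(F)$ is the span of the eigenvectors in $\widetilde F_x$. It is therefore an $A$-module, functorial in $F$. Since $V[T]=V\otimes_AA[T]$, the definition does not depend on our choices. Clearly it is local on $X$.

\begin{proposition}\label{prop:diag}
Diagonal modules are closed under kernels, cokernels and direct sums, hence under all colimits. On $\Diag_\Lambda(X)$ the functor $\Phi$ is exact and commutes with direct sums, and $\Phi(F)=0$ implies $F=0$.
\end{proposition}

\begin{proof}
A morphism of diagonal modules induces a $\bC[T]$-linear map $V[T]\to V'[T]$, which restricts to an equivariant map $u\colon V\to V'$. Its kernel and cokernel are therefore $(\ker u)[T]$ and $(\mathrm{coker}\,u)[T]$. Direct sums are clear. This proves the first assertion, and shows that $V_x$ is exact and commutes with direct sums.

By (\ref{eq:proper}) and Lemma \ref{lem:eigen},
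\begin{equation}\label{eq:stalkPhi}
\Phi(F)_{\lambda,x}=\bigl(t^{-\lambda}V_x(F)[T]\bigr)^\Gamma=t^{-\lambda}\,V_x(F)_\lambda,
\end{equation}
where $V_x(F)_\lambda$ is the $\chi_\lambda$-eigenspace. As $V_x(F)$ is the direct sum of these eigenspaces, for $\lambda\in\Lambda_x^\gp/P^\gp$, the assertions about $\Phi$ follow.
\end{proof}

\begin{proposition}\label{prop:free}
For $\lambda\in\Lambda^\gp(U)$, the module $L^\Lambda_\lambda$ is diagonal over $U$, and the morphism $C(\lambda)\to\Phi(L^\Lambda_\lambda)$ that sends $1$ to $1$ in weight $-\lambda$ is an isomorphism.
\end{proposition}

\begin{proof}
By (\ref{sec:fibers}) the module is diagonal, with $V_x=t^{-\lambda}B$. For the second claim, shifting the weights reduces us to $\lambda=0$. By (\ref{eq:stalkPhi}) we have $\Phi(\OL)_{\nu,x}=t^{-\nu}B_\nu$. Our morphism sends the generator $m_{-a}$ of $C_{\nu,x}$ to $t^{-a}s_{\nu-a}=t^{-\nu}z^{\nu-a}$. Comparing (\ref{eq:stalkC}) with (\ref{eq:B}), we see that it is bijective.
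\end{proof}

\section{The correspondence}\label{sec:corr}

\begin{theorem}\label{thm:main}
Let $X$ be a fine saturated log analytic space, and let $\oM\subseteq\Lambda\subseteq\oM_\bR$ be any sheaf of monoids.
\begin{enumerate}
\item The functor $\Phi\colon\Diag_\Lambda(X)\to\Mod(X,\Lambda)$ is an equivalence of abelian categories.
\item It identifies $\FP_\Lambda(X)$ with the category of parabolic sheaves that have finite free presentations, and $\Qcoh_\Lambda(X)$ with the category of those that are locally filtered colimits of such sheaves.
\item If $\Lambda$ is $\oM^\gp$-saturated and satisfies \textup{(C)}, then $\Phi$ gives equivalences
$$
\Qcoh_\Lambda(X)\cong\Par(X,\Lambda)\qquad\text{and}\qquad\FP_\Lambda(X)\cong\FP\Par(X,\Lambda).
$$
\end{enumerate}
All these equivalences preserve and reflect exactness.
\end{theorem}

\begin{proof}
Call a diagonal module $G$ \emph{good} if the map
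$$
\Hom(G,F)\to\Hom(\Phi(G),\Phi(F))
$$
is bijective for every $\OL$-module $F$. By Proposition \ref{prop:diag}, direct sums of good modules are good, and so are cokernels of morphisms between them.

\medskip

\emph{Generators}:

\medskip

Let $\lambda\in\Lambda^\gp(U)$, and let $G_{U,\lambda}$ be the extension by zero of $L^\Lambda_{-\lambda}$ from $\tau^{-1}(U)$ to $X_{\log}$. It is diagonal, since it vanishes on the fibers over points outside $U$. By Proposition \ref{prop:free} and (\ref{eq:proper}), the parabolic sheaf $\Phi(G_{U,\lambda})$ is $C(-\lambda)$ on $U$ and has zero stalks elsewhere. A morphism out of it is thus the same as a morphism over $U$, and Lemma \ref{lem:yoneda} gives
\begin{equation}\label{eq:gen}
\Hom(\Phi(G_{U,\lambda}),E)=E_\lambda(U)
\end{equation}
for every parabolic sheaf $E$. On the other hand, since $L^\Lambda_{-\lambda}$ is invertible, $u\mapsto\Phi(u)(1)$ is a bijection
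$$
\Hom(G_{U,\lambda},F)\cong H^0(\tau^{-1}(U),F\otimes L^\Lambda_\lambda)=\Phi(F)_\lambda(U).
$$
Hence $G_{U,\lambda}$ is good.

\medskip

\emph{$\Phi$ is an equivalence}:

\medskip

Let $E$ be a parabolic sheaf. Let $G_0$ be the direct sum of one copy of $G_{U,\lambda}$ for each triple $(U,\lambda,e)$ with $e\in E_\lambda(U)$. By (\ref{eq:gen}) we get a surjection $\Phi(G_0)\to E$. Repeating this for the kernel gives an exact sequence
$$
\Phi(G_1)\to\Phi(G_0)\to E\to0
$$
with $G_0$ and $G_1$ good. The first arrow is then $\Phi(u)$ for some $u\colon G_1\to G_0$. The module $G=\mathrm{coker}\,u$ is good, and $\Phi(G)\cong E$. So $\Phi$ is essentially surjective.

Now let $F$ be diagonal, and apply this to $E=\Phi(F)$. Since $G$ is good, the isomorphism $\Phi(G)\cong\Phi(F)$ comes from a morphism $G\to F$. Its kernel and cokernel are diagonal and are killed by $\Phi$, so they vanish. Thus every diagonal module is good, and $\Phi$ is fully faithful. This proves (1). It also proves the statement on exactness, because kernels and cokernels in $\Diag_\Lambda(X)$ are those of $\OL$-modules.

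\medskip

\emph{Finite presentation and quasi-coherence}:

\medskip

By Propositions \ref{prop:diag} and \ref{prop:free}, finitely presented and quasi-coherent modules are diagonal. Part (1) applies to every open $U\subseteq X$, and $\Phi$ commutes with restriction. Over $U$ it matches $L^\Lambda_\lambda$ with $C(\lambda)$, and, being an equivalence, it matches colimits. So a diagonal module $F$ has a finite presentation by the $L^\Lambda_\lambda$ over $U$ exactly when $\Phi(F)$ has one by the $C(\lambda)$. In the same way, $F$ is a filtered colimit of finitely presented modules over $U$ exactly when $\Phi(F)$ is there a filtered colimit of sheaves that have finite free presentations. This proves (2), and (3) follows from (2) and Proposition \ref{prop:fp}.
\end{proof}

\subsection{Necessity of the condition on the weights}

We finish by showing that (C) cannot be weakened.

\begin{proposition}\label{prop:necessary}
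If $\Lambda$ is $\oM^\gp$-saturated and $\Phi(\OL)$ belongs to $\Par(X,\Lambda)$, then \textup{(C)} holds.
\end{proposition}

\begin{proof}
Let $\nu\in\Lambda^\gp(U)$. Since $\Phi(\OL)\cong C$, the sheaf $C_\nu$ is locally a filtered colimit of coherent sheaves. Taking images, we see that it is locally a filtered union of coherent subsheaves of the coherent sheaf $D_\nu$ of Lemma \ref{lem:coherent}. A filtered family of coherent subsheaves of a coherent analytic sheaf is locally stationary \cite[Chapter 5, \S6]{GR}. Hence $C_\nu$ is coherent, and the set of points where its stalk is non-zero is closed. By Lemma \ref{lem:coherent} this set is $U_\nu$.
\end{proof}

\begin{example}\label{ex:counter}
Let $X=\bC$, with the log structure given by the origin, and let $c>0$ be irrational. Let $\Lambda$ be the sheaf supported at the origin with stalk $(\bN c+\bZ)\cap\bR_{\geq0}$. This is the monoid of \cite[Example 3.12]{T}. The sheaf $\Lambda$ is $\oM^\gp$-saturated and has a global chart, so it satisfies the hypotheses of \cite[Theorem 5.1]{T}. But $-c\notin\bN c+\bZ$, so $X_{-c}=\bC\setminus\{0\}$ and (C) fails. Concretely, $\tau_*L^\Lambda_{-c}$ is the extension by zero of $\cO_{\bC\setminus\{0\}}$. It is not coherent, contrary to \cite[4.22]{T}.

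In fact no functor at all is an equivalence between $\FP_\Lambda(X)$ and $\FP\Par(X,\Lambda)$. Let $E$ be a finitely presented parabolic sheaf, induced near $0$ from weights $\lambda_i\in n_ic+\bZ$. Take an integer $n$ smaller than all the $n_i$. For $x=0$ and $\mu=nc$ the colimit in (\ref{eq:induced}) is empty. So the coherent sheaf $E_{nc}$ on $\bC$ vanishes near $0$, and has discrete support. All weights are zero away from the origin, so all pieces of $E$ are supported on one closed discrete set, and have finite-dimensional stalks. At each point an endomorphism of $E$ is determined by finitely many pieces. Therefore $\mathrm{End}(E)$ is a product of finite-dimensional algebras, in which every cancellable element is invertible. This fails in $\mathrm{End}(\OL)=C_0(X)$, which is the ring of entire functions.
\end{example}

\end{document}
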